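\documentclass[10pt]{article}

\title{Injective types without resizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lift}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\refl}{\operatorname{refl}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eqdef}{\overset{\text{def}}{=}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\newtheorem{numbered}{}
\swapnumbers
\newtheorem{theorem}[numbered]{Theorem}
\newtheorem{lemma}[numbered]{Lemma}
\newtheorem{corollary}[numbered]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[numbered]{Definition}

\begin{document}

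\maketitle

\begin{abstract}
  Escard\'o proved that a type is injective if and only if the
  propositional truncation of its algebraic injectivity holds,
  assuming that the type of propositions is small. We show that this
  impredicative assumption is not needed. (1)~The equivalence holds
  for all types in any universe that has set quotients. (2)~In such a
  universe, the injective types are the unspecified retracts of its
  exponential powers. (3)~Without set quotients, the only obstruction
  is the size of one set of propositions attached to the type. We then
  give three models that limit further improvement. In~(1), set
  quotients cannot be omitted, even under propositional resizing, and
  the type cannot be allowed to live in a larger universe. Finally,
  although algebraically injective types are retracts of algebras of
  the partial-map classifier, they need not carry an algebra structure
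  themselves, even when they are sets.
\end{abstract}

\section{Introduction}

This paper compares two ways of saying, in univalent mathematics, that
maps into a type $D:\U$ extend along embeddings of types $X,Y:\U$:
\[
\begin{tikzcd}
  X \arrow[rr,hook,"j"] \arrow[dr,"f"'] & & Y \arrow[dl,dotted,"g"] \\
  & D. &
\end{tikzcd}
\]
Following Escard\'o~\cite{escardo}, we call $D$ \emph{injective} if
\[
  \Pi(X,Y:\U)\,\Pi(j:X\emb Y)\,\Pi(f:X\to D)\,\exists(g:Y\to D),\ g\circ j\sim f,
\]
and \emph{algebraically injective} if the same holds with $\Sigma$ in
place of~$\exists$. To pass from injectivity to the truncation of
algebraic injectivity is an instance of choice, over a large type of
extension problems. Escard\'o proves this instance assuming
\emph{$\Omega$-resizing}, that is, that the type $\Omega_\U$ of
propositions has a copy in~$\U$ \cite[Theorem~54]{escardo}. Assuming
propositional resizing, he also characterizes the algebraically
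injective types as the retracts of exponential powers of~$\U$, and as
the retracts of algebras of the partial-map classifier
\cite[Theorems~30 and~51]{escardo}.

De Jong and Escard\'o~\cite{dejong-escardo} have since removed resizing
from the last of these results. Their method extends maps along
embeddings with small fibers into large types. It starts from a given
algebraic structure, and their paper considers algebraic injectivity
only. To our knowledge, all previous ways of obtaining such a structure
from injectivity rely on resizing.

We replace resizing by set quotients. These follow from
$\Omega$-resizing, but they are also available predicatively, as higher
inductive types~\cite[Section~6.10]{hottbook}. Our main results, none of
which assumes any form of resizing or choice, are the following.
\begin{enumerate}
\item If $\U$ has set quotients, then a type $D:\U$ is injective if and
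  only if the truncation of its algebraic injectivity holds
  (Theorem~\ref{main}). There is no restriction on the truncation level
  of~$D$.
\item If $\U$ has set quotients, then its injective types are the
  unspecified retracts of exponential powers of~$\U$. Likewise, the
  injective $(n+1)$-types are the unspecified retracts of exponential
  powers of the universe of $n$-types, and the injective sets are those
  of powersets (Theorem~\ref{characterization}). The algebraic versions
  of these statements don't need set quotients.
\item Without set quotients, the truncation of the algebraic
  injectivity of $D$ holds if and only if $D$ is injective and a certain
  set $\Omega_D$ of propositions has a copy in~$\U$
  (Theorem~\ref{exact}).
\end{enumerate}
We also show that three natural strengthenings are unprovable.
\begin{enumerate}
\setcounter{enumi}{3}
\item Set quotients cannot be omitted from~(1), even if propositional
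  resizing is assumed instead (Theorem~\ref{no-quotients}).
\item Statement~(1) can fail for $D:\U^+$, even with both forms of
  resizing. So injectivity, unlike algebraic injectivity, is not
  universe independent under resizing (Theorem~\ref{large}). This
  settles a question left open after \cite[Theorem~55]{escardo}.
\item An algebraically injective set need not be the underlying set of
  any algebra of the partial-map classifier (Theorem~\ref{no-algebra}).
\end{enumerate}

Escard\'o's proof of~(1) under $\Omega$-resizing extends the identity of
$D$ to a small copy of the type of all partial elements of~$D$. We keep
this step, but use fewer partial elements. Each partial element extends
canonically to one whose domain of definition is \emph{closed} in a sense
determined by~$D$. A first use of injectivity shows that the closed
propositions form a quotient of the small type $D\to D$. A second use
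then makes all partial elements with closed domain total at once.

\section{Underlying formal system}

\subsection{Type theory and set quotients}

We use the type theory of \cite[Section~2]{escardo}. This is
intensional Martin-L\"of type theory with $\mathbf 0$, $\One$, $\N$, $+$,
$\Pi$, $\Sigma$, identity types and univalent universes, together with
propositional truncations that eliminate into propositions of any
universe. We write $\U\le\V$ if $\U\sqcup\V=\V$, in which case every type
in $\U$ has an equivalent copy in~$\V$. Sections~\ref{sec:closed}
to~\ref{sec:powers} take place in this theory. The later sections are
about its models, and use classical set theory. The proofs have not been
checked in a proof assistant.

A type is \emph{$\U$-small} if it has an equivalent copy in~$\U$. By
univalence, this is a proposition. \emph{Propositional resizing} says
that every proposition is $\U$-small for every~$\U$.

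\begin{definition}
  A universe $\U$ \emph{has set quotients} if for every $A:\U$ and every
  equivalence relation $R:A\to A\to\Omega_\U$ we have a set $B:\U$ and a
  surjection $q:A\to B$ such that $q\,a=q\,a'$ if and only if $R\,a\,a'$.
\end{definition}
\noindent This is assumed only where stated. It follows from
$\Omega$-resizing, by taking $B$ to be the image of~$R$ in a small copy of
$A\to\Omega_\U$. We use it only through the following consequence.

\begin{lemma}\label{image}
  If $\U$ has set quotients and $A:\U$, then the image of any map
  $k:A\to\Omega_\U$ is $\U$-small.
\end{lemma}
\begin{proof}
  Let $q:A\to B$ be the quotient by the relation
  $k\,a\leftrightarrow k\,a'$. For $b:B$, the type
  $\Sigma(P:\Omega_\U),\exists(a:A),(q\,a=b)\times(k\,a=P)$ is an
  inhabited proposition. Hence we get $k':B\to\Omega_\U$ with
  $k'\circ q\sim k$. This is a left-cancellable map of sets with the same
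  image as~$k$, and so $B$ is equivalent to that image.
\end{proof}

\subsection{Terminology and known facts}

A statement holds \emph{in an unspecified way} if its propositional
truncation holds. Otherwise, words such as ``retract'' and ``section''
refer to given data. A type $D$, in any universe, is
\emph{(algebraically) $\U,\V$-injective} if it satisfies the
corresponding condition of the introduction for $X:\U$ and $Y:\V$.

For a proposition $P$, consider the map
\[
  c_P:D\to(P\to D),\qquad c_P\,d\eqdef(p\mapsto d).
\]
The type $D$ is \emph{algebraically $\U$-flabby} if $c_P$ has a section
$s_P$ for every $P:\Omega_\U$. By function extensionality, this says that
$s_P\,\phi=\phi\,p$ for all $\phi:P\to D$ and $p:P$. The
\emph{partial-map classifier}, or \emph{lifting} monad, is
$\Lift_\U X\eqdef\Sigma(P:\Omega_\U),(P\to X)$. We rely on the following
facts.
\begin{enumerate}
\item[(F1)] Algebraic $\U,\V$-injectivity gives algebraic
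  $\U$-flabbiness, and algebraic $\U\sqcup\V$-flabbiness gives algebraic
  $\U,\V$-injectivity \cite[Lemmas~19 and~20]{escardo}.
\item[(F2)] The algebraically $\U,\V$-injective types are closed under
  retracts and products \cite[Lemmas~12 and~13]{escardo}.
\item[(F3)] The universe $\U$ and its subuniverse of $n$-types are
  algebraically $\U,\U$-injective \cite[Lemma~3 and Theorem~24]{escardo}.
\item[(F4)] A type that is algebraically $\U,\V$-injective in an
  unspecified way is $\U,\V$-injective \cite[Lemma~36]{escardo}.
\item[(F5)] Under propositional resizing, algebraic injectivity for one
  pair of universes gives it for every pair \cite[Lemma~27]{escardo}.
\item[(F6)] A type $D:\U$ is algebraically $\U,\U$-injective if and only
  if we have $X:\U$ such that $D$ is a retract of the free algebra
  $\Lift_\U X$ \cite[Section~3.2]{dejong-escardo}.
\end{enumerate}

\section{The closed propositions of a type}\label{sec:closed}

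In this section $D:\U$ is an arbitrary type.

\begin{definition}
  The \emph{closure} of $P:\Omega_\U$ is the proposition
  \[
    P^*\eqdef\text{the map $c_P:D\to(P\to D)$ is an equivalence},
  \]
  which again lives in~$\U$. We say that $P$ is \emph{closed} if
  $P^*\to P$, and we write $\Omega_D:\U^+$ for the set of closed
  propositions.
\end{definition}
\noindent In the terminology of Rijke, Shulman and Spitters~\cite{rss},
$P^*$ says that $D$ is $P$-null. For sets, this construction is familiar
from topos theory as the largest topology for which $D$ is a sheaf. If $P$
holds then it is a singleton, and so we have a map $i:P\to P^*$. Thus $P$
is closed precisely when $P^*=P$. In particular, $\One$ is closed.

Partial elements extend uniquely to the closure of their domain:
\begin{lemma}\label{closure}
  For any $P:\Omega_\U$, the restriction map
  $\rho\eqdef(-)\circ i:(P^*\to D)\to(P\to D)$ is an equivalence. Hence
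  $P^*$ is closed, and any section of $c_{P^*}$ gives a section of~$c_P$.
\end{lemma}
\begin{proof}
  The map $\rho$ is the composite
  \[
    (P^*\to D)\xrightarrow{\ c_P\circ(-)\ }(P^*\to(P\to D))
    \xrightarrow{\ h\,\mapsto\,(p\,\mapsto\,h\,(i\,p)\,p)\ }(P\to D).
  \]
  The first map is a product, indexed by $P^*$, of copies of~$c_P$. Each
  index is a proof that $c_P$ is an equivalence, and so the product is an
  equivalence. Up to currying, the second map is precomposition with
  $p\mapsto(i\,p,p):P\to P^*\times P$. This is an equivalence because its
  domain and codomain are logically equivalent propositions.

  Now $\rho\circ c_{P^*}=c_P$. So if $c_{P^*}$ is an equivalence then so is
  $c_P$, which says that $P^*$ is closed. And if $s$ is a section of
  $c_{P^*}$ then $s\circ\rho^{-1}$ is a section of~$c_P$.
\end{proof}

We can therefore define a map
\[
  k:(D\to D)\to\Omega_D,\qquad k\,e\eqdef(\text{$e$ is an equivalence})^*.
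\]
Its domain is in~$\U$, and this is what will bound the size of~$\Omega_D$.

\begin{lemma}\label{code}
  If $P$ is closed and $s$ is a section of $c_P$, then $k(s\circ c_P)=P$.
\end{lemma}
\begin{proof}
  If $c_P$ is an equivalence, then so is its section $s$, and hence so is
  $s\circ c_P$. Conversely, if $s\circ c_P$ is an equivalence, then $c_P$
  has a left inverse as well as the right inverse~$s$, and so is an
  equivalence. Thus the proposition that $s\circ c_P$ is an equivalence is
  equal to $P^*$, and $k(s\circ c_P)=P^{**}=P$.
\end{proof}

\begin{lemma}\label{small}
  If $D$ is algebraically $\U$-flabby, then $\Omega_D$ is $\U$-small.
\end{lemma}
\noindent This is analogous to \cite[Theorem~7.12]{dejong-escardo}, where
the set of $\neg\neg$-stable propositions is shown to be small by
exhibiting it as a retract.
\begin{proof}
  By Lemma~\ref{code}, the map $m\,P\eqdef s_P\circ c_P$ is a section
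  of~$k$. Contracting singletons, we get
  \begin{align*}
    \Sigma(e:D\to D),\ m(k\,e)=e
    &\ \simeq\ \Sigma(P:\Omega_D)\,\Sigma(e:D\to D),\ (k\,e=P)\times(m\,P=e)\\
    &\ \simeq\ \Sigma(P:\Omega_D),\ k(m\,P)=P.
  \end{align*}
  The first type is in~$\U$. The last is equivalent to $\Omega_D$, because
  $\Omega_D$ is a set and so each type $k(m\,P)=P$ is a singleton.
\end{proof}

\section{Lifting with respect to a small set of propositions}

We need only the following special case of injectivity.

\begin{definition}
  A type $D:\U$ is an \emph{absolute retract in $\U$} if for every $Y:\U$
  and every embedding $j:D\to Y$ there is an unspecified $r:Y\to D$ with
  $r\circ j\sim\id$.
\end{definition}
\noindent Every $\U,\U$-injective type in $\U$ is an absolute retract
in~$\U$, by taking $f=\id$.

\begin{lemma}\label{restricted}
  Let $D$ be an absolute retract in $\U$, and let $S$ be a $\U$-small
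  subset of $\Omega_\U$ that contains~$\One$. Then there is an unspecified
  function that assigns a section of $c_P$ to each $P:S$.
\end{lemma}
\begin{proof}
  The type $\Lift_S D\eqdef\Sigma(P:S),(P\to D)$ is $\U$-small because $S$
  is. Define $\eta:D\to\Lift_S D$ by $\eta\,d\eqdef(\One,c_\One\,d)$, and
  let
  \[
    T\eqdef\Sigma((P,\phi):\Lift_S D),\ P.
  \]
  The projection $T\to\Lift_S D$ is an embedding, as its fibers are
  propositions. By propositional extensionality, $\Sigma(P:S),P$ is a
  singleton with center $(\One,\star)$. It follows that
  $d\mapsto(\eta\,d,\star)$ is an equivalence $D\to T$. The map
  $((P,\phi),p)\mapsto\phi\,p$ is a left inverse of it, and hence its
  inverse. Therefore $\eta$ is an embedding, and
  \[
    (P,\phi)=\eta(\phi\,p)\qquad\text{for all $(P,\phi):\Lift_S D$ and $p:P$.}
  \]
  Applying the hypothesis on $D$ to a copy of $\Lift_S D$ in~$\U$, we get
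  an unspecified $r:\Lift_S D\to D$ with $r\circ\eta\sim\id$. As our goal
  is a proposition, we may take $r$ to be given. Then
  $s_P\,\phi\eqdef r(P,\phi)$ satisfies
  $s_P\,\phi=r(\eta(\phi\,p))=\phi\,p$ for all $p:P$.
\end{proof}

\section{Injectivity in terms of algebraic injectivity}

We first identify what separates the two notions when nothing is added
to the type theory.

\begin{theorem}\label{exact}
  \emph{(Truncated algebraic injectivity in terms of size.)}
  The following are equivalent for any type $D:\U$.
  \begin{enumerate}
  \item $D$ is algebraically $\U,\U$-injective in an unspecified way.
  \item $D$ is $\U,\U$-injective and $\Omega_D$ is $\U$-small.
  \item $D$ is an absolute retract in $\U$ and $\Omega_D$ is $\U$-small.
  \end{enumerate}
\end{theorem}
\begin{proof}
  $(1\Rightarrow2)$: By (F4), (F1) and Lemma~\ref{small}, since smallness
  is a proposition.

  $(2\Rightarrow3)$: This was observed above.

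  $(3\Rightarrow1)$: By Lemma~\ref{restricted} with $S=\Omega_D$, and
  because the goal is a proposition, we may assume given a section of
  $c_P$ for every closed~$P$. For an arbitrary $P:\Omega_\U$,
  Lemma~\ref{closure} says that $P^*$ is closed and turns the given
  section of $c_{P^*}$ into a section of~$c_P$. So $D$ is algebraically
  $\U$-flabby, and (F1) applies.
\end{proof}

With set quotients, the size condition is automatic:
\begin{lemma}\label{automatic}
  If $\U$ has set quotients and $D$ is an absolute retract in $\U$, then
  $\Omega_D$ is $\U$-small.
\end{lemma}
\begin{proof}
  Let $P$ be a closed proposition, and let $S$ be the image of the map
  $\One+\One\to\Omega_\U$ with values $\One$ and~$P$. This is $\U$-small by
  Lemma~\ref{image}, and so $c_P$ has an unspecified section by
  Lemma~\ref{restricted}. By Lemma~\ref{code}, there is an unspecified
  $e:D\to D$ with $k\,e=P$. Thus $k$ is a surjection. Hence $\Omega_D$ is
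  the image of a map $(D\to D)\to\Omega_\U$, and so is $\U$-small by
  Lemma~\ref{image} again.
\end{proof}

This gives our main result.

\begin{theorem}\label{main}
  \emph{(Injectivity in terms of algebraic injectivity, without resizing.)}
  If $\U$ has set quotients, then the following are equivalent for any
  type $D:\U$.
  \begin{enumerate}
  \item $D$ is $\U,\U$-injective.
  \item $D$ is an absolute retract in $\U$.
  \item $D$ is algebraically $\U,\U$-injective in an unspecified way.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We know that $(1)$ implies $(2)$. That $(2)$ implies $(3)$ follows from
  Lemma~\ref{automatic} and Theorem~\ref{exact}, and that $(3)$ implies
  $(1)$ is (F4).
\end{proof}

Because condition (2) involves only embeddings whose domain is $D$
itself, we can separate the universe levels.

\begin{corollary}\label{levels}
  Suppose that $\W\le\U\le\V$ and that $\V$ has set quotients. A type
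  $D:\W$ is $\U,\V$-injective if and only if it is algebraically
  $\U,\V$-injective in an unspecified way.
\end{corollary}
\noindent The case $\W=\U$ and $\V=\U^+$ is proved under propositional
resizing in \cite[Proposition~42]{escardo}.
\begin{proof}
  Suppose that $D$ is $\U,\V$-injective, and take equivalences
  $u:D'\to D$ and $v:D\to D''$ with $D':\U$ and $D'':\V$. For any embedding
  $j:D''\to Y$ with $Y:\V$, there is an unspecified extension $g$ of $u$
  along $j\circ v\circ u$, and then $v\circ g\circ j\sim\id$. So $D''$ is an
  absolute retract in~$\V$. By Theorem~\ref{main} and (F2), the type $D$ is
  algebraically $\V,\V$-injective in an unspecified way, and the two parts
  of (F1) give the conclusion. The converse is (F4).
\end{proof}

Any proposition that follows from the algebraic injectivity of $D:\U$ now
follows from its injectivity. For example, de Jong and Escard\'o
\cite[Theorem~7.12]{dejong-escardo} prove the following for algebraically
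injective types, in line with work of Aczel, van den Berg, Granstr\"om
and Schuster~\cite{abgs} in constructive set theory.

\begin{corollary}
  If $\U$ has set quotients and contains a $\U,\U$-injective type with two
  distinct points, then the set of $\neg\neg$-stable propositions in $\U$ is
  $\U$-small.
\end{corollary}

\section{Retracts of exponential powers of universes}\label{sec:powers}

The following removes resizing from Theorems~30 and~32 and Corollary~33
of~\cite{escardo}. It is a simple adaptation of the argument by which de
Jong and Escard\'o prove (F6), and doesn't use set quotients. We write
$\U^{\le n}$ for the subuniverse of $n$-types.

\begin{lemma}\label{powers}
  A type $D:\U$ is algebraically $\U,\U$-injective if and only if we have
  $X:\U$ such that $D$ is a retract of $X\to\U$. If $D$ is an
  $(n+1)$-type, the same holds with $X\to\U^{\le n}$ in place of $X\to\U$.
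\end{lemma}
\begin{proof}
  $(\Leftarrow)$: By (F2) and (F3).

  $(\Rightarrow)$: We take $X=D$. By (F1) we have sections~$s_P$. For
  $A:D\to\U$, let $P_A:\Omega_\U$ say that $\Sigma A$ is a singleton, let
  $\phi_A:P_A\to D$ give the first component of the center, and put
  $r\,A\eqdef s_{P_A}\,\phi_A$. When $A=\Id x$, we have $p:P_A$ with center
  $(x,\refl)$, and so $r(\Id x)=\phi_A\,p=x$. Thus $r$ is a retraction of
  $\Id:D\to(D\to\U)$. If $D$ is an $(n+1)$-type, then $\Id$ factors through
  $D\to\U^{\le n}$, and we restrict $r$ to this type.
\end{proof}

\begin{theorem}\label{characterization}
  \emph{(Characterization of injectives.)}
  If $\U$ has set quotients, then the following are equivalent for any
  type $D:\U$.
  \begin{enumerate}
  \item $D$ is $\U,\U$-injective.
  \item $\exists(X:\U)$, $D$ is a retract of $X\to\U$.
  \item $\exists(X:\U)$, $D$ is a retract of $\Lift_\U X$.
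  \end{enumerate}
  If $D$ is an $(n+1)$-type, we can replace $X\to\U$ by $X\to\U^{\le n}$. In
  particular, if $D$ is a set, we can replace it by the powerset
  $X\to\Omega_\U$.
\end{theorem}
\begin{proof}
  Truncate both sides of Lemma~\ref{powers} and of (F6), and apply
  Theorem~\ref{main}.
\end{proof}

\section{Models with a restricted first universe}

We turn to the unprovability results. From now on we work in ZFC with
enough inaccessible cardinals. Shulman~\cite{shulman} shows that every
Grothendieck $\infty$-topos interprets Martin-L\"of type theory with
univalent universes, propositional truncations and propositional
resizing. We apply this to the sheaves of spaces on a site for a
Grothendieck topos~$\E$, and call the result the \emph{standard model}
over~$\E$. We write $\V_0,\V_1,\dots$ for its universes. We take $\V_0$
large enough to contain all propositions, the subobject classifier
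$\Omega$, and the particular objects of $\E$ that we construct. Then
$\Omega$-resizing holds too.

The sets of this model are the objects of~$\E$. Their sums, products and
truncations, and the type of propositions, are computed as in~$\E$. Every
object of the model is covered by an object of~$\E$. Hence a universally
quantified proposition can be verified at stages taken from any
generating family of~$\E$.

\begin{lemma}\label{shrink}
  In a standard model, let $A:\V_0\to\Omega$ be a property that holds only
  for sets, holds for $\One+\One$, for $\N$ and for all propositions, and is
  closed under $\Sigma$ and~$\Pi$. Then $\U_0\eqdef\Sigma A$ and
  $\U_n\eqdef\V_n$ for $n\ge1$ give a model of our type theory with
  propositional resizing.
\end{lemma}
\begin{proof}
  A type in $\U_0$ is interpreted as a type in $\V_0$ with a proof of~$A$,
  and type formers act on the underlying types. So it suffices to check
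  that they preserve~$A$. Besides the assumed cases, binary sums are
  equivalent to sums indexed by $\One+\One$, while $\mathbf 0$, $\One$,
  truncations and identity types of sets are propositions. The type $\U_0$
  lies in $\V_1$, and it is univalent because it is a subtype of~$\V_0$. It
  contains all propositions, which gives propositional resizing.
\end{proof}

\section{Injectivity in the absence of set quotients}

\begin{theorem}\label{no-quotients}
  There is a model with propositional resizing in which some set $D:\U_0$
  is $\U_0,\U_0$-injective, but the truncation of its algebraic
  $\U_0,\U_0$-injectivity doesn't hold.
\end{theorem}

Let $\E$ be the topos of functors from finite pointed sets to sets. We
write $[n]=\{*,1,\dots,n\}$. Let $I$ be the underlying-set functor, so that
the representable functors are the powers~$I^n$. Let $Q$ be the quotient
of $I\times I$ by the exchange of coordinates. It has a global point, and
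the diagonal gives a monomorphism $I\to Q$.

Call a type $X$ \emph{null} if the constant-function map $X\to(Q\to X)$ is
an equivalence. Null types are closed under $\Pi$ and
$\Sigma$~\cite{rss}, and they include the propositions because $Q$ is
pointed. For objects of $\E$ there is an elementary criterion. Let
$\tau,\varepsilon:[n+2]\to[n+2]$ be the maps that fix $[n]$ pointwise,
where $\tau$ exchanges $n+1$ and $n+2$, and $\varepsilon$ sends both
to~$*$.

\begin{lemma}\label{null}
  An object $F$ of $\E$ is null if and only if $\tau z=z$ implies
  $\varepsilon z=z$, for all $n$ and $z\in F[n+2]$. Consequently $I$ and the
  constant functors are null, and the null objects are closed under
  subobjects, coproducts, unions of chains, and pushouts along
  monomorphisms.
\end{lemma}
\begin{proof}
  The object $I^n\times Q$ is the quotient of $I^{n+2}$ by~$\tau$. So
  $F^Q[n]$ is the set of $\tau$-fixed elements of $F[n+2]$, and the map
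  $F[n]\to F^Q[n]$ is induced by the inclusion $[n]\to[n+2]$. This
  inclusion splits the idempotent~$\varepsilon$. Hence the map is
  one-to-one, and its image consists of the $\varepsilon$-fixed elements.
  This proves the criterion.

  Of the consequences, only the last needs an argument. Let $F'$ be the
  pushout of $F\leftarrow B'\subseteq B$ with $F$ and $B$ null. Then
  $F'[n+2]$ is the disjoint union of $F[n+2]$ and
  $B[n+2]\setminus B'[n+2]$. As $\tau$ is an involution, it preserves both
  parts. So a $\tau$-fixed element of $F'$ is the image of a $\tau$-fixed
  element of $F$ or of~$B$, and is therefore fixed by~$\varepsilon$.
\end{proof}

The next construction combines the small object argument with Baer's
reduction to cyclic objects.

\begin{lemma}\label{soa}
  There is a null object $D\supseteq I$ of $\E$ such that, for every null
  object $Y$ and every subobject $X\subseteq Y$, each map $X\to D$ extends
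  to~$Y$.
\end{lemma}
\begin{proof}
  Let $J$ be a set of representatives of the inclusions $B'\subseteq B$
  with $B$ null and all sets $B[n]$ finite. Put $D_0=I$. Obtain
  $D_{\alpha+1}$ from $D_\alpha$ by one pushout that attaches a copy of $B$
  for every inclusion $B'\subseteq B$ in $J$ and every map
  $B'\to D_\alpha$. Take unions at limit ordinals, and let
  $D=D_{\omega_1}$. This is null by Lemma~\ref{null}. Each $B'$ has
  countably many elements, so any map $B'\to D$ lands in some $D_\alpha$
  with $\alpha<\omega_1$, and hence extends to~$B$.

  Given $X\subseteq Y$ and a map $X\to D$, Zorn's lemma gives a maximal
  extension $g:X'\to D$ with $X'\subseteq Y$. Let $B\subseteq Y$ be
  generated by any one element. Then $B$ is null, and has finite values
  as it is a quotient of a representable. So the restriction of $g$ to
  $X'\cap B$ extends to~$B$, and by gluing $g$ extends to $X'\cup B$. By
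  maximality $B\subseteq X'$. Hence $X'=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-quotients}]
  By Lemmas~\ref{shrink} and~\ref{null}, we can take $\U_0$ to be the
  universe of null sets. It contains the object $D$ of Lemma~\ref{soa}.

  We verify injectivity at a representable stage~$I^n$. An extension
  problem at this stage consists of two families of null sets over $I^n$,
  with total spaces $X\subseteq Y$, and a map $X\to D$. Since $I^n$ is null
  and null types are closed under~$\Sigma$, the total space $Y$ is a null
  object of~$\E$. So Lemma~\ref{soa} provides an extension.

  Now argue in the model, and suppose that $D$ is algebraically
  $\U_0,\U_0$-injective. By (F5), the embedding $I\to D$ extends along
  $I\to Q$ to a map $Q\to D$. This map is constant because $D$ is null. So
  the embedding $I\to D$ is constant, and $I$ is a proposition. This
  conclusion is itself a proposition, and so follows already from the
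  truncation of the supposition. But it is false, as $I[1]$ has two
  elements.
\end{proof}

\section{Injectivity of large types}

Corollary~\ref{levels} requires $D$ to be no larger than the types in the
extension problems. Resizing doesn't remove this requirement.

\begin{theorem}\label{large}
  There is a model with propositional resizing and $\Omega$-resizing, and
  hence with set quotients, in which some set $D:\U_1$ is
  $\U_0,\U_0$-injective but not $\U_1,\U_1$-injective. In this model, the
  truncation of the algebraic $\U_0,\U_0$-injectivity of $D$ doesn't hold.
\end{theorem}
\noindent The group action used below is that of Fraenkel's permutation
model with a family of pairs~\cite[Chapter~4]{jech}, with the countable
index set replaced by an inaccessible one.
\begin{proof}
  Let $\kappa$ be inaccessible and $G=(\mathbb Z/2)^\kappa$. For
  $\alpha<\kappa$, let $G_\alpha$ be the subgroup of elements that vanish
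  at all coordinates below~$\alpha$. Call a $G$-set continuous if each of
  its elements is fixed by some~$G_\alpha$. Let $\E$ be the topos whose
  objects are the maps $X=(X_1\to X_0)$ of continuous $G$-sets.

  Call a morphism of $\E$ \emph{bounded} if the fibers of both of its
  components have cardinality less than~$\kappa$. This condition is stable
  under pullback and can be checked on a cover of the codomain. So it
  defines a property $A$ of sets in~$\V_0$, which holds at a stage in $\E$
  precisely for the bounded families. Monomorphisms are bounded, and so
  are $\One+\One$, $\N$ and $\Omega$ over the terminal object, the
  components of $\Omega$ having three and two elements. Bounded morphisms
  compose because $\kappa$ is regular. For bounded $Z\to Y\to\Gamma$, an
  element of the dependent product over a point of $\Gamma_0$ is determined
  by a section of $Z_0$ over a fiber of~$Y_0$. Over a point of $\Gamma_1$, it
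  is determined by two such sections, one for each component. So the
  dependent product is bounded because $\kappa$ is inaccessible. Hence
  Lemma~\ref{shrink} applies, and $\Omega$-resizing holds in the resulting
  model.

  Let $D$ be the projection
  \[
    D_1=\{*\}+\kappa\times\mathbb Z/2\ \longrightarrow\ D_0=\{*\}+\kappa,
  \]
  where $g\cdot(\beta,t)=(\beta,t+g_\beta)$, and $G$ fixes $*$ and acts
  trivially on~$D_0$. Let $\sigma$ be the set-theoretic section with
  $\sigma(*)=*$ and $\sigma(\beta)=(\beta,0)$. Let $D^\alpha\subseteq D$ be
  obtained by replacing $\kappa$ by~$\alpha$, and notice that $G_\alpha$ acts
  trivially on it.

  The topos $\E$ is generated by the objects
  $\Gamma_\alpha=(\id:G/G_\alpha\to G/G_\alpha)$ and
  $(\emptyset\to G/G_\alpha)$, and increasing $\alpha$ amounts to passing to
  a cover. At such a stage, an extension problem in $\U_0$ consists of an
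  inclusion $X\subseteq Y$ of maps of continuous $G_\alpha$-sets, with fewer
  than $\kappa$ elements, and an equivariant $f:X\to D$. (For stages of the
  second kind, $Y_1$ is empty.) After increasing~$\alpha$, we may assume
  that $G_\alpha$ acts trivially on $Y$ and that $f$ lands in~$D^\alpha$.
  Extend $f_0$ to $h_0:Y_0\to D^\alpha_0$ by the value~$*$. Extend $f_1$ to
  $h_1:Y_1\to D^\alpha_1$ by sending $w\notin X_1$ to $\sigma(h_0\,w')$, where
  $w'$ is the image of $w$ in~$Y_0$. Then $h$ commutes with the structure
  maps, and it is equivariant because the actions are trivial. So $D$ is
  $\U_0,\U_0$-injective.

  Now consider the problem of extending the inclusion
  $(\emptyset\to D_0)\subseteq D$ to the object $(\id:D_0\to D_0)$. If $D$
  were $\U_1,\U_1$-injective, this would have a solution at some
  stage~$\Gamma_\alpha$, that is, a $G_\alpha$-equivariant section of
  $D_1\to D_0$. There is none, because $G_\alpha$ fixes $\alpha\in D_0$ and
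  fixes neither of its preimages. The last assertion follows by (F5)
  and~(F4).
\end{proof}

\section{An algebraically injective set that is not an algebra}

The underlying type of any algebra of the lifting monad is algebraically
injective~\cite{kock,escardo}, and by (F6) the converse holds up to
retracts. The introductions of \cite{escardo} and \cite{dejong-escardo}
abbreviate this by omitting the retracts. We show that they are needed.

\begin{theorem}\label{no-algebra}
  There is a model with propositional resizing and $\Omega$-resizing in
  which some set $D:\U_0$ is algebraically injective for all pairs of
  universes, but the type of monad algebra structures
  $\Lift_{\U_0}D\to D$ is empty.
\end{theorem}

We begin with a consequence of the algebra laws. Given an algebra
structure $\alpha$ on a set~$D$, write $d\res P\eqdef\alpha(P,c_P\,d)$. The
unit and associativity laws \cite[Lemma~48]{escardo}, applied to constant
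families, give
\[
  d\res\One=d,\qquad (d\res P)\res R=d\res(R\times P).
\]

\begin{lemma}\label{supports}
  Let $x,y$ be elements of a set with an algebra structure, and let $P,Q$
  be propositions with $x\res P=x$ and $y\res Q=y$. If each of $P$ and $Q$
  implies $x=y$, then $x=y$.
\end{lemma}
\begin{proof}
  Let $R\eqdef P\vee Q$. Then $R\times P=P$, and so
  $x\res R=(x\res P)\res R=x\res P=x$. Similarly $y\res R=y$. Since $R$
  implies $x=y$, we have $c_R\,x=c_R\,y$, and hence $x\res R=y\res R$.
\end{proof}

Let $M=\{1,a,b,ab,ba,0\}$ be the monoid in which $0$ is absorbing, and
words are multiplied by concatenating them and keeping only the last
occurrence of each letter. In particular $a$ and $b$ are idempotent, and
$m\cdot ab=ab$ for all $m\ne0$. Let $\E$ be the topos of right $M$-sets, and
let $D=\{x,y,\bot\}$ have the action
\[
  \begin{array}{c|ccc}
      & a,\ ba & b,\ ab & 0\\ \hline
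    x & x & y & \bot\\
    y & x & y & \bot\\
    \bot & \bot & \bot & \bot
  \end{array}
\]

\begin{lemma}\label{three}
  The $M$-set $D$ is an injective object of~$\E$.
\end{lemma}
\begin{proof}
  Let $X\subseteq Y$ be $M$-sets, let $f:X\to D$ be equivariant, and put
  \[
    Y^+=\{w\in Y\mid w\cdot ab\in X\text{ and }f(w\cdot ab)\ne\bot\}.
  \]
  For $m\ne0$, we have $wm\in Y^+$ if and only if $w\in Y^+$. No element of
  the form $w0$ is in $Y^+$, because if $w0\in X$ then
  $f(w0)=f(w0)0=\bot$. An element $w\in X$ is in $Y^+$ if and only if
  $f\,w\ne\bot$. Finally, no $w\in Y^+$ is fixed by both $a$ and~$b$.
  Otherwise $w=w\cdot ab$ would be in~$X$, and $f\,w\in\{x,y\}$ would be
  fixed by both.

  Define $g:Y\to D$ to be $\bot$ outside $Y^+$, and for $w\in Y^+$ let
  \[
    g\,w=\begin{cases}
      f\,w & \text{if $w\in X$,}\\
      x & \text{if $w\notin X$ and $wa=w$,}\\
      y & \text{otherwise.}
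    \end{cases}
  \]
  Then $g$ extends $f$ and maps $Y^+$ into $\{x,y\}$. On $Y^+$, it sends the
  elements fixed by $a$ to~$x$ and those fixed by $b$ to~$y$. So for
  $w\in Y^+$ we have $g(wa)=x=(g\,w)a$ and $g(wb)=y=(g\,w)b$. For
  $w\notin Y^+$, all of $g(wa)$, $(g\,w)a$, $g(wb)$ and $(g\,w)b$ are~$\bot$.
  And $g(w0)=\bot=(g\,w)0$ for every~$w$. Since $a$, $b$ and $0$
  generate~$M$, the map $g$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-algebra}]
  We use the standard model over~$\E$. The unit $D\to\Lift_{\U_0}D$ is a
  monomorphism of~$\E$, and so has a retraction by Lemma~\ref{three}. By
  (F6) and (F5), the set $D$ is algebraically injective for all pairs of
  universes.

  The algebra structures on $D$ form a set, and hence an object of~$\E$. If
  it had an element $w$, it would have the global point~$w0$. So suppose
  that $D$ has a global algebra structure. Then $\res$ is an equivariant
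  map $D\times\Omega\to D$. Here $\Omega$ is the set of right ideals of~$M$,
  with action $R\cdot m=\{n\mid mn\in R\}$, and the true proposition is~$M$.
  Consider
  \[
    P=bM=\{b,ab,ba,0\},\qquad Q=aM=\{a,ab,ba,0\}.
  \]
  We have $P\cdot a=P$ and $P\cdot b=M$. Hence $z=x\res P$ satisfies
  \[
    za=(xa)\res(P\cdot a)=z,\qquad zb=(xb)\res M=y.
  \]
  The first equation excludes $z=y$ and the second excludes $z=\bot$. So
  $x\res P=x$. Exchanging $a$ with $b$ and $x$ with~$y$, we get $y\res Q=y$.

  Now regard $x,y,P,Q$ as generalized elements at the representable
  stage~$M$. We have $xm=ym$ for every $m\ne1$, and in particular for every
  $m\in P\cup Q$. This says that each of $P$ and $Q$ implies $x=y$ at that
  stage. Lemma~\ref{supports} then gives $x=y$, which is a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{abgs}
P.~Aczel, B.~van den Berg, J.~Granstr\"om and P.~Schuster.
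\newblock Are there enough injective sets?
\newblock \emph{Studia Logica}, 101, 2013. arXiv:1111.5180.

\bibitem{dejong-escardo}
T.~de Jong and M.~H. Escard\'o.
\newblock Examples and counterexamples of injective types.
\newblock arXiv:2601.12536, 2026.

\bibitem{escardo}
M.~H. Escard\'o.
\newblock Injective types in univalent mathematics.
\newblock \emph{Mathematical Structures in Computer Science}, 31(1):89--111, 2021. arXiv:1903.01211.

\bibitem{jech}
T.~Jech.
\newblock \emph{The Axiom of Choice}.
\newblock North-Holland, 1973.

\bibitem{kock}
A.~Kock.
\newblock Algebras for the partial map classifier monad.
\newblock In \emph{Category Theory (Como, 1990)}, Lecture Notes in Mathematics 1488. Springer, 1991.

\bibitem{rss}
E.~Rijke, M.~Shulman and B.~Spitters.
\newblock Modalities in homotopy type theory.
\newblock \emph{Logical Methods in Computer Science}, 16(1), 2020.

\bibitem{shulman}
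M.~Shulman.
\newblock All $(\infty,1)$-toposes have strict univalent universes.
\newblock arXiv:1904.07004, 2019.

\bibitem{hottbook}
The Univalent Foundations Program.
\newblock \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
\newblock Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
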